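\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inv}{inv}
\newcommand{\id}{\mathrm{id}}

\title[Hamilton paths in lattice quotients of the weak order]{Hamilton paths in lattice quotients of the weak order.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoang and M\"utze proved that the cover graph of every lattice quotient of the weak order on the symmetric group has a Hamilton path, and that a greedy algorithm on class representatives finds such a path.
We give a short, self-contained proof of both statements.
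Sliding the largest entry through a permutation~$\sigma$ traces out the interval $[\sigma\wedge\beta,\sigma\vee\alpha]$, where $\alpha$ and~$\beta$ are two fixed permutations.
Since quotient maps send intervals onto intervals, the same formula cuts every quotient into disjoint paths, which are then traversed in alternating directions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $S_n$ for the set of permutations of $\{1,\ldots,n\}$, viewed as words.
For $\sigma\in S_n$, let $\inv(\sigma)$ be the set of pairs $(b,a)$ such that $b>a$ and $b$ stands to the left of~$a$.
The \emph{weak order} is given by $\sigma\leq\tau$ if $\inv(\sigma)\subseteq\inv(\tau)$, and it is a classical fact that this poset is a lattice.
An equivalence relation~$\equiv$ on~$S_n$ is a \emph{lattice congruence} if the classes of $\sigma\vee\tau$ and $\sigma\wedge\tau$ depend only on the classes of~$\sigma$ and~$\tau$.
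The classes then form a lattice~$S_n/{\equiv}$, the \emph{lattice quotient}.
Its \emph{cover graph} joins two classes if they are comparable and no third class lies between them.
Examples are the graphs of the permutahedron, the associahedron and the hypercube.
More generally, Pilaud and Santos~\cite{PS19} showed that each of these cover graphs is the graph of a polytope, called a \emph{quotientope}.

Hoang and M\"utze~\cite[Theorem~13]{HM21} proved that all these graphs have a Hamilton path, which is computed by the greedy Algorithm~J of Hartung, Hoang, M\"utze and Williams~\cite{HHMW22}.
As in the Steinhaus-Johnson-Trotter listing~\cite{Joh63,Tro62}, the entry~$n$ sweeps back and forth through a permutation of the other entries.
The permutations met in one sweep form a \emph{rail}, and the difficulty is to control how a congruence acts on different rails.
In~\cite{HM21} this is done by following equivalences edge by edge through the `ladders' between neighboring rails, using Reading's description of all congruences by a forcing order.
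Cardinal, Hoang, Merino, Mi\v{c}ka and M\"utze~\cite{CHMMM23} extended the ladder approach to acyclic reorientation lattices.

The closest earlier work, and the simplest earlier proof known to us, is due to Brenner, Cardinal, McConville, Merino and M\"utze~\cite{BCMMM25}.
They obtain Hamilton paths for quotients of lattices of regions of supersolvable arrangements.
Their inductive step is a lattice-theoretic proposition in several parts, which relates a congruence to its restriction to a smaller lattice~\cite[Proposition~15]{BCMMM25}.
A similar scheme is applied to the facial weak order in~\cite[Proposition~28]{BBMMRV24}.

\subsection{Our results}

We reprove the theorem of Hoang and M\"utze in full, including the statement about Algorithm~J, for every choice of representatives that they allow (Theorem~\ref{thm:main}).
Instead of following a congruence class from rail to rail, we compute the image of a rail in the quotient.
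The result is formula~\eqref{eq:key}, which expresses this image as an interval in terms of \emph{any one of its elements}.
It shows at once that the images are paths, that two of them are equal or disjoint, and that they correspond to the classes of the restricted congruence.
Forcing, ladders and hyperplane arrangements are not needed.
Beyond the definitions, we use only that the weak order is a lattice and that a bijective lattice homomorphism is an isomorphism.

Rails, restrictions and the representatives are taken from~\cite{HM21}, and the analysis of the greedy rule follows~\cite{HHMW22}.
Joining paths in alternating directions is an old device; see~\cite[Proposition~7]{BHP26} for a general formulation.
Lemma~\ref{lem:interval} is folklore, and the identities~\eqref{eq:ends} are a standard description of the parabolic projection and its dual (cf.~\cite{Rea04}).
We claim no novelty for any of these ingredients.
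Our contribution is the short route from them to the theorem.

\subsection{Outline of this paper}

Section~\ref{sec:recap} sets up rails, the algorithm and its input.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:open} mentions two questions that it leaves open.

\section{Recap: Rails, Algorithm~J, and representatives}
\label{sec:recap}

\subsection{Preliminaries}
\label{sec:prelim}

Let $n\geq 2$, and put
\[
\id_n:=12\cdots n,\qquad \alpha:=n\,1\,2\cdots(n-1),\qquad \beta:=(n-1)\cdots 2\,1\,n,\qquad \omega:=n\cdots 2\,1.
\]
Thus $\inv(\alpha)$ consists of all pairs that involve~$n$, and $\inv(\beta)$ of all pairs that do not.
For $\pi\in S_{n-1}$, the \emph{rail}~$r(\pi)$ is the set of the $n$ permutations obtained by inserting~$n$ into~$\pi$.
The rails partition~$S_n$.
Each rail is a chain from~$\pi n$ up to~$n\pi$, as moving~$n$ one place to the left adds an inversion.

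We have $\inv(\pi n)=\inv(\pi)$ and $\inv(n\pi)=\inv(\pi)\cup\inv(\alpha)$, and $\sigma\in r(\pi)$ holds if and only if $\inv(\sigma)\cap\inv(\beta)=\inv(\pi)$.
It follows that $r(\pi)$ is the whole interval $[\pi n,n\pi]$, and that
\begin{equation}
\label{eq:ends}
\sigma\wedge\beta=\pi n\quad\text{and}\quad\sigma\vee\alpha=n\pi\qquad\text{for all }\sigma\in r(\pi).
\end{equation}
It also follows that $\pi\mapsto\pi n$ and $\pi\mapsto n\pi$ are order isomorphisms from~$S_{n-1}$ onto the intervals $[\id_n,\beta]$ and $[\alpha,\omega]$, respectively.
Intervals are closed under joins and meets, so both maps are lattice homomorphisms into~$S_n$.

Given a lattice congruence~$\equiv$ on~$S_n$, we write $X(\sigma)$ for the class of~$\sigma$.
By the definition of a congruence, $X\colon S_n\to S_n/{\equiv}$ is a surjective lattice homomorphism.
The \emph{restriction}~$\equiv^*$ is defined on~$S_{n-1}$ by $\pi\equiv^*\rho$ if $\pi n\equiv\rho n$.
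It is a lattice congruence because $\pi\mapsto\pi n$ is a homomorphism.

\subsection{The algorithm}

A \emph{jump} moves one value of a permutation to the left or to the right, past one or more entries that are all smaller than it.
Given $L\subseteq S_n$, a jump is \emph{minimal} if its result lies in~$L$ and no shorter jump of that value in that direction has its result in~$L$.

\begin{quote}
\textbf{Algorithm~J}~\cite{HHMW22}, for a set $L\subseteq S_n$ that contains~$\id_n$.
\begin{enumerate}[label=\textbf{J\arabic*.},leftmargin=9mm]
\item Start by visiting~$\id_n$.
\item Find the largest value that has a minimal jump from the current permutation to an unvisited one.
Stop if there is none, or if this value has such a jump in both directions.
Otherwise make the jump, visit its result, and repeat~J2.
\end{enumerate}
\end{quote}

\subsection{The representatives}

The input~$R_n\subseteq S_n$ that~\cite{HM21} associates with~$\equiv$ is built recursively, starting from $R_1:=\{1\}$.
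For $n\geq 2$, let $R_{n-1}$ be a set built for~$\equiv^*$, and let $s$ be the permutation obtained from~$\id_n$ by exchanging its last two entries.
Put $R_n:=\bigcup_{\pi\in R_{n-1}}R_\pi$, where $R_\pi\subseteq r(\pi)$ is chosen as follows.
\begin{enumerate}[label=(R\arabic*),leftmargin=11mm]
\item If $\id_n\not\equiv s$, then $R_\pi$ contains exactly one permutation from each class that meets~$r(\pi)$, and it contains both~$\pi n$ and~$n\pi$.
Otherwise the choice is arbitrary.
\item If $\id_n\equiv s$, then $R_\pi:=\{\pi n\}$.
\end{enumerate}
Lemma~\ref{lem:collapse} below shows that the choice in~(R1) is possible.

\section{Generating the quotient}
\label{sec:proof}

Throughout this section, $\equiv$ is a lattice congruence of the weak order on~$S_n$.

\subsection{Rails in the quotient}

We start with a fact that holds in every lattice.

\begin{lemma}
\label{lem:interval}
If $\sigma\leq\tau$, then $X$ maps the interval $[\sigma,\tau]$ onto the interval $[X(\sigma),X(\tau)]$.
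\end{lemma}

\begin{proof}
The map~$X$ preserves order.
Conversely, if $X(\sigma)\leq X(\gamma)\leq X(\tau)$, then $(\gamma\vee\sigma)\wedge\tau$ lies in~$[\sigma,\tau]$ and has the class~$X(\gamma)$.
\end{proof}

For $n\geq 2$ and $\pi\in S_{n-1}$, let $P(\pi):=X(r(\pi))$ be the set of classes that meet the rail of~$\pi$.
Applying Lemma~\ref{lem:interval} to $r(\pi)=[\pi n,n\pi]$, and then applying~$X$ to~\eqref{eq:ends}, gives the key formula
\begin{equation}
\label{eq:key}
P(\pi)=\big[X(\pi n),\,X(n\pi)\big]=\big[Y\wedge X(\beta),\,Y\vee X(\alpha)\big]\qquad\text{for every }Y\in P(\pi).
\end{equation}
The next lemma reads off what we need from it.
Part~(ii) is equivalent to the projection lemma~\cite[Lemma~8]{HM21}, the main step of the original proof.

\begin{lemma}
\label{lem:paths}
Let $n\geq 2$ and $\pi,\rho\in S_{n-1}$.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item Listed in increasing order, $P(\pi)$ is a path from~$X(\pi n)$ to~$X(n\pi)$ in the cover graph of~$S_n/{\equiv}$.
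\item $P(\pi)$ and~$P(\rho)$ are equal if $\pi\equiv^*\rho$, and disjoint otherwise.
\item If the classes of~$\pi$ and~$\rho$ are adjacent in the cover graph of~$S_{n-1}/{\equiv^*}$, then $X(\pi n)$ is adjacent to~$X(\rho n)$, and $X(n\pi)$ is adjacent to~$X(n\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set~$P(\pi)$ is a chain, being the image of a chain, and it is an interval by~\eqref{eq:key}.

(ii) By~\eqref{eq:key}, the sets $P(\pi)$ and~$P(\rho)$ are equal as soon as they share an element.
Hence they meet if and only if their minima $X(\pi n)$ and~$X(\rho n)$ agree, which means $\pi\equiv^*\rho$.

(iii) In the same way, they meet if and only if their maxima agree.
So the homomorphisms $\pi\mapsto X(\pi n)$ and $\pi\mapsto X(n\pi)$ both have the classes of~$\equiv^*$ as their fibers.
By Lemma~\ref{lem:interval}, their images are intervals.
Each of them therefore induces an isomorphism from~$S_{n-1}/{\equiv^*}$ onto an interval of~$S_n/{\equiv}$, and a cover relation in an interval is a cover relation in the whole lattice.
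\end{proof}

This already gives a Hamilton path by induction: follow a Hamilton path of~$S_{n-1}/{\equiv^*}$, and traverse the corresponding paths~$P(\pi)$ alternately upwards and downwards.
To match this path with the input~$R_n$, we need the meaning of the two cases (R1) and~(R2) (cf.~\cite[Lemma~6]{HM21}).

\begin{lemma}
\label{lem:collapse}
For $n\geq 2$ and every $\pi\in S_{n-1}$, we have $\pi n\equiv n\pi$ if and only if $\id_n\equiv s$.
\end{lemma}

\begin{proof}
The only inversion of~$s$ is $(n,n-1)$.
So $\pi n\equiv n\pi$ implies $\id_n=\pi n\wedge s\equiv n\pi\wedge s=s$.
Conversely, $s\vee\beta=\omega$, because this join has $n$ to the left of~$n-1$ and has $n-1,\ldots,1$ in decreasing order.
So $\id_n\equiv s$ implies $\beta\equiv\omega$, and then $\pi n=n\pi\wedge\beta\equiv n\pi\wedge\omega=n\pi$.
\end{proof}

Thus the choice in~(R1) is possible, and in case~(R2) each~$P(\pi)$ consists of a single class.
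In both cases, $X$ maps $R_\pi$ bijectively onto~$P(\pi)$, preserving the order.

\subsection{Jumping along the rails}

We can now prove the theorem of Hoang and M\"utze.

\begin{theorem}
\label{thm:main}
Let $n\geq 1$, let $\equiv$ be any lattice congruence of the weak order on~$S_n$, and let $R_n$ be any set built for it by~\textup{(R1)} and~\textup{(R2)}.
Then Algorithm~J visits all permutations of~$R_n$, and their classes, in the order visited, form a Hamilton path in the cover graph of~$S_n/{\equiv}$.
In particular, $R_n$ contains exactly one permutation from each class.
\end{theorem}

\begin{proof}
We use induction on~$n$, the case $n=1$ being trivial.
Let $\pi_1=\id_{n-1},\pi_2,\ldots,\pi_m$ be the output of Algorithm~J on~$R_{n-1}$.
Let $B_k$ be the list of the elements of~$R_{\pi_k}$, in increasing order for odd~$k$ and in decreasing order for even~$k$.
Then $B_1$ starts with~$\id_n$.
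Moreover, the last entry of~$B_k$ and the first entry of~$B_{k+1}$ are either $\pi_kn$ and~$\pi_{k+1}n$, or $n\pi_k$ and~$n\pi_{k+1}$.

\smallskip
\emph{The classes along $B_1,\ldots,B_m$ form a Hamilton path.}
By Lemma~\ref{lem:paths}~(i), the classes along~$B_k$ form the path~$P(\pi_k)$.
By induction, each $\pi\in S_{n-1}$ is equivalent to exactly one~$\pi_k$, so by~(ii) these paths partition~$S_n/{\equiv}$.
Also by induction, the classes of~$\pi_k$ and~$\pi_{k+1}$ are adjacent, so by~(iii) each path ends next to the start of the following one.

\smallskip
\emph{Algorithm~J outputs $B_1,\ldots,B_m$.}
Suppose that it has so far output $B_1,\ldots,B_{k-1}$ and the first entry of~$B_k$.
The minimal jumps of~$n$ lead from an entry of~$B_k$ to its neighbors in this list, of which only the later one is unvisited.
As $n$ has priority, the algorithm runs through~$B_k$.

In the last entry of~$B_k$, the value~$n$ stands at one end.
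For $\pi\in S_{n-1}$, let $e(\pi)$ be~$\pi$ with~$n$ attached at that end.
Then $e(\pi)\in R_n$ if and only if $\pi\in R_{n-1}$, and $e(\pi)$ has been visited if and only if $\pi\in\{\pi_1,\ldots,\pi_k\}$.
No jump of~$n$ leads from~$e(\pi_k)$ to an unvisited element of~$R_n$.
No value can jump over~$n$, so the other jumps from~$e(\pi_k)$ are precisely the images under~$e$ of the jumps from~$\pi_k$.
Hence the algorithm faces the same choice as it does at~$\pi_k$ on input~$R_{n-1}$.
It stops if $k=m$, and otherwise it moves to~$e(\pi_{k+1})$, the first entry of~$B_{k+1}$.
\end{proof}

The list $B_1,\ldots,B_m$ is the sequence called~$J(R_n)$ in~\cite{HM21}.
Since the graph of the quotientope of~$\equiv$ is the cover graph of~$S_n/{\equiv}$~\cite[Corollary~10]{PS19}, we also recover the following statement.

\begin{corollary}
The graph of every quotientope has a Hamilton path that is computed by Algorithm~J.
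\end{corollary}

\begin{remark}
The brevity of the argument does not come from specializing to permutations.
Let $\alpha$ and~$\beta$ be disjoint finite sets, and let $L$ be a family of subsets of~$\alpha\cup\beta$ that contains $\emptyset$ and~$\alpha\cup\beta$ and is a lattice under inclusion.
Suppose that $\sigma\cap\beta$ and $\sigma\cup\alpha$ belong to~$L$ for every $\sigma\in L$, and that the members of~$L$ with a given intersection with~$\beta$ form a chain.
Replace $S_{n-1}$ by the interval~$[\emptyset,\beta]$, and replace $\pi n$ and~$n\pi$ by $\pi$ and~$\pi\cup\alpha$.
Then~\eqref{eq:ends}, \eqref{eq:key} and Lemma~\ref{lem:paths} hold with the same proofs.
So for every congruence on~$L$, a Hamilton path of~$[\emptyset,\beta]/{\equiv^*}$ yields one of~$L/{\equiv}$.

The lattice of regions of a supersolvable arrangement with a canonical base region has this form~\cite[Section~4]{BEZ90}.
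Here a region is identified with the set of hyperplanes that separate it from the base region, $\beta$ is the supersolvable subarrangement of one rank less, and $\alpha$ is the set of remaining hyperplanes.
Induction on the rank therefore also gives~\cite[Theorem~2]{BCMMM25}.
\end{remark}

\section{Open questions}
\label{sec:open}

Two questions raised in~\cite{HM21} are not settled by our argument.

\begin{itemize}[leftmargin=5mm]
\item Does every quotientope of dimension at least two have a Hamilton cycle?
A cycle through an odd number of the paths~$P(\pi)$ does not close up under the alternating traversal.
For associahedra and 2-associahedra, a way around this obstacle is given in~\cite{BHP26}.
\item Does the theorem extend to the weak order of every finite Coxeter group?
Our proof needs the rails to be chains, which is not the case in general.
\end{itemize}

\end{document}
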